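# Flat decomposition of $k$-regulous functions in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every $k$-regulous function on a non-singular real affine variety is a finite sum of $\mathcal R^k$-flat functions. This answers a question of Banecki, who settled the case of surfaces. The decomposition creates no new real poles, and it holds without loss of regularity in the Lipschitz class and in all Hölder classes with rational exponent. We also prove, in every dimension, that if $f=p/q$ is $k$-regulous then $p^lf^m$ is $(kl+k+2l)$-regulous.

## 1 Introduction

*Throughout, a variety is a non-singular irreducible Zariski closed set $X\subset\mathbb R^n$ in the sense of [BCR]. We write $\mathcal R(X)$ for its ring of regular functions, $\mathcal Z(q)$ for the real zero set of $q$, and $\operatorname{indet}(f)$ for the set where a rational function $f$ is not regular.*

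A function on $X$ is *$k$-regulous* if it is rational and of class $\mathcal C^k$. Such functions form the ring $\mathcal R^k(X)$, the basic object of regulous geometry [FHMM]. The definition does not tell us how to produce its elements.

Banecki [B1] found a general way of doing so. For $k\ge1$, a fraction $p/q$ of regular functions is *$\mathcal R^k$-flat* if
$$\frac{p\,\|dq\|^k}{q^{k+1}}\longrightarrow 0\quad\text{at every point of }\mathcal Z(q).$$
In [B1] the fraction may vary from one Zariski open set to another; ours will be global. For fixed $q$, the condition amounts to finitely many inequalities on divisorial valuations of $p$. It implies that $p/q$ is $k$-regulous [B1, Corollary 3.9]. The converse is false, since a flat function vanishes wherever it is not regular.

The central result of [B1] is that on a surface every $k$-regulous function is a finite *sum* of flat ones. Question 2 of that paper asks whether this remains true in higher dimensions, and Example 8.1 there shows that a key step of the two-dimensional proof fails on $\mathbb R^3$. Our main result answers the question.

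**Theorem A.** *Let $X$ be a variety of any dimension and let $k\geq1$. A function on $X$ is $k$-regulous if and only if it is a finite sum of $\mathcal R^k$-flat functions.*

We deduce this from a sharper statement. For $k<s\le k+1$, let $\mathcal H^s$ be the class of $\mathcal C^k$ functions whose derivatives of order $k$ are locally Hölder with exponent $s-k$. Thus $\mathcal H^1$ means locally Lipschitz and $\mathcal H^2$ means $\mathcal C^{1,1}$.

**Theorem H.** *Let $s>0$ be rational, and let $f$ be a rational function of class $\mathcal H^s$ on a variety $X\subset\mathbb R^n$. There are polynomials $P_i,Q_i$ on $\mathbb R^n$ such that*
$$f=\frac{P_1}{Q_1}+\dots+\frac{P_r}{Q_r}\quad\text{on }X,$$
*and for every $i$:*

1. *$|P_i|\,|\nabla Q_i|^s/|Q_i|^{s+1}$ is locally bounded on $\mathbb R^n$;*
2. *$P_i/Q_i$, extended by zero to $\mathcal Z(Q_i)$, is of class $\mathcal H^s$ on $\mathbb R^n$;*
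3. *$\mathcal Z(Q_i)\subset\operatorname{indet}(f)$.*

For $s=1$ the first condition is the $\mathcal R^{\underline1}$-flatness of [B1]. Hence the locally Lipschitz rational functions are exactly the finite sums of $\mathcal R^{\underline1}$-flat ones.

Theorem H contains the theorem that $k$-regulous functions extend from $X$ to $\mathbb R^n$. That consequence is known: it is due to Kollár and Nowak for $k=0$ [KN], and to Banecki for surfaces [B1] and in general [B2]. The argument of [B2] composes $f$ with a substitute for a retraction. It gives no decomposition, and we do not use it.

Our last result was proved for surfaces in [B1, Theorem B], improving [FMQ, Corollary 2.14]. It has a direct proof in every dimension.

**Theorem B.** *Let $k,l,m\ge0$, and let $f=p/q\in\mathcal R^k(X)$ with $p,q\in\mathcal R(X)$. Then $q^lf^m$ and $p^lf^m$ belong to $\mathcal R^{kl+k+2l}(X)$.*

For the optimality of the exponent, see the remark ending [B1, Section 7].

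Several ideas below are borrowed. Subtracting extensions from smaller and smaller strata is the strategy of [KN] and, in the subanalytic setting, of [KP]. Slowly varying scales come from analysis, as in [FP] and the work of Hörmander. Cutting along the zero set of a derivative is a form of Hironaka's maximal contact. Section 4 adapts the classical extremal property of reproducing kernels. Resolution of singularities is not used.

## 2 Preliminaries

*We write $A\lesssim B$ if for every compact $K\subset\mathbb R^n$ there is a constant $C$ with $A\le CB$ at all points of $K$ under consideration. We write $A\asymp B$ if also $B\lesssim A$, and "bounded" means $\lesssim1$. The letter $c$ denotes a sufficiently small positive constant. Constants may depend on $K$ and on orders of differentiation. Bounds on degrees of polynomials never depend on $K$.*

### 2.1 Norms of polynomials

For a polynomial $P$, a point $x$ and $r\geq0$, put
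$$\|P\|_{x,r}^2=\sum_\alpha r^{2|\alpha|}\Big(\frac{\partial^\alpha P(x)}{\alpha!}\Big)^2 .$$
This is a polynomial in $x$ and $r^2$. For $r>0$ and polynomials of bounded degree, equivalence of norms in finite dimension gives $\|PQ\|_{x,r}\lesssim\|P\|_{x,r}\|Q\|_{x,r}$, as well as
$$\|P\|_{x,r}\asymp\sup_{B(x,cr)}|P|\asymp\|P\|_{y,r'}\qquad\text{if }|x-y|\lesssim r,\ r'\asymp r,\tag{2.1}$$
$$\|P\|_{x,r'}\lesssim|P(x)|+\frac{r'}r\|P\|_{x,r}\qquad\text{if }r'\lesssim r.\tag{2.2}$$

### 2.2 Definitions

**Definition 2.1.** A *gauge* is a locally Lipschitz function $\rho:\mathbb R^n\to[0,\infty)$ such that $\Omega_\rho=\{\rho>0\}$ is dense. We abbreviate $\|P\|_{x,\rho(x)}$ to $\|P\|_x$.

- A positive function $w$ on $\Omega_\rho$ is *slow* if $w(y)\asymp w(x)$ for $|y-x|\le c\rho(x)$. For example, $\rho$ is slow.
- A non-zero polynomial $U$ is a *$\rho$-unit* if $\|U\|_x\lesssim|U(x)|$ on $\Omega_\rho$.
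- $\mathcal O_\rho$ is the ring of functions $P/U$ on $\Omega_\rho$, where $P$ is a polynomial and $U$ is a $\rho$-unit.
- The gauge is a *scale* if $\rho^2\in\mathcal O_\rho$ and $\Omega_\rho$ is constructible, that is, a Boolean combination of algebraic sets.

The ring $\mathcal O_\rho$ is closed under differentiation. If $\sigma\lesssim\rho$, then $\mathcal O_\rho\subset\mathcal O_\sigma$ by restriction. The constant $1$ is a scale.

**Lemma 2.2.** *Let $\rho$ be a gauge and $\varphi\in\mathcal O_\rho$.*

1. *A polynomial $U$ is a $\rho$-unit if and only if $|U|$ is slow.*
2. *If $|\varphi|$ is slow, then $1/\varphi\in\mathcal O_\rho$.*
3. *If $|\varphi|\lesssim w$ with $w$ slow, then $|\partial^\alpha\varphi|\lesssim w\rho^{-|\alpha|}$ for all $\alpha$.*

*Proof.* A unit satisfies $|U(y)-U(x)|\le|U(x)|/2$ on $B(x,c\rho(x))$. The converse in (1) follows from (2.1). Now write $\varphi=P/U$. In (2), the function $|P|=|\varphi U|$ is slow, so $P$ is a unit. In (3), we get $\|P\|_x\lesssim w(x)|U(x)|$ from (2.1), and the quotient rule applies. ∎

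**Lemma 2.3.** *Let $\rho$ be a scale, and let $\theta\in\mathcal O_\rho$ be bounded, non-negative and not identically zero. Then $\sigma=\rho\sqrt\theta$, extended by zero, is a scale.*

*Proof.* By Lemma 2.2, for $|v|\le c$ we have
$$0\le\theta(x+\rho(x)v)\le\theta(x)+\rho(x)\nabla\theta(x)\cdot v+C|v|^2 .$$
Taking $v$ opposite to the gradient, of length a small multiple of $\sqrt{\theta(x)}$, gives Glaeser's inequality $\rho|\nabla\theta|\lesssim\sqrt\theta$ wherever $\theta>0$. Thus $\sigma$ is continuous and has bounded gradient where it is positive, so it is locally Lipschitz. The set $\Omega_\sigma$ is dense and constructible, and $\sigma^2\in\mathcal O_\rho\subset\mathcal O_\sigma$. ∎

From now until the end of Section 5, we fix a rational $s>0$ and the integer $k$ with $k<s\le k+1$.

**Definition 2.4.** For a gauge $\rho$, let $E_\rho$ be the space of $F\in\mathcal H^s(\mathbb R^n)$ with $|F|\lesssim\rho^s$. A *$\rho$-atom* is a function $g\in\mathcal O_\rho$ with $|g|\lesssim\rho^s$, extended by zero to $\mathbb R^n$.

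**Lemma 2.5.** *Let $\rho$ be a gauge.*

1. *If $F\in E_\rho$, then $|\partial^\alpha F|\lesssim\rho^{s-|\alpha|}$ for $|\alpha|\le k$.*
2. *$E_\rho$ contains all $\rho$-atoms, and is stable under multiplication by bounded elements of $\mathcal O_\rho$ (products being extended by zero).*
3. *A $\rho$-atom $P/U$, with $U$ a $\rho$-unit, satisfies conditions 1 and 2 of Theorem H.*

*Proof.* (1) On $B(x,c\rho(x))$, the Taylor polynomial of degree $k$ of $F$ at $x$ is $O(\rho(x)^s)$. By (2.1) the estimates hold on $\Omega_\rho$, and by density they hold everywhere.

(2) Let $G$ be an atom or one of the products. By (1) and Lemma 2.2, the functions $v\mapsto\rho(x)^{-s}G(x+\rho(x)v)$ are bounded in $\mathcal H^s$ on $|v|\le c$. So $G$ satisfies the estimates in (1) on $\Omega_\rho$. Since $\rho$ is locally Lipschitz, $G$ is of class $\mathcal C^k$, with zero $k$-jet outside $\Omega_\rho$. The Hölder estimate holds for pairs with $|x-y|\le c\rho(x)$ by rescaling. For the other pairs $\rho(x)+\rho(y)\lesssim|x-y|$, and it follows from the bounds on the derivatives.

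(3) On $\Omega_\rho$ we have $|P|\lesssim\rho^s|U|$ and $|\nabla U|\lesssim|U|/\rho$. Condition 1 follows by density. Condition 2 follows from (2), because $U$ has no zeros in $\Omega_\rho$. ∎

### 2.3 Plan of the paper

Our goal is to write $f$ as a sum of atoms. Section 3 introduces submanifolds that are non-singular uniformly at a given scale. In Section 4 we extend rational functions from them with exact control of their magnitude. In Section 5 we lower the order of the denominator of $f$ step by step until it becomes a unit, which proves Theorem H. Section 6 proves Theorem B and is independent of Sections 3–5.

We first record how the main theorem follows.

*Proof of Theorem A from Theorem H.* Sums of flat functions are $k$-regulous by [B1, Corollary 3.9]. Conversely, let $f\in\mathcal R^k(X)$. Take finitely many regular vector fields spanning the tangent bundle. Each derivative $h$ of $f$ of order at most $k$ along them is continuous and semialgebraic. By Łojasiewicz's inequality [BCR, Theorem 2.6.6], some power of $|h(x)-h(y)|$ is a continuous multiple of $|x-y|$ on $X\times X$. Hence $f\in\mathcal H^s$ for some rational $s\in(k,k+1]$.

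Let $g=P/Q$ be a summand given by Theorem H. By condition 3, $Q$ does not vanish identically on $X$. By conditions 1 and 2,
$$\frac{|P||\nabla Q|^k}{|Q|^{k+1}}=|g|^{1-k/s}\Big(\frac{|P||\nabla Q|^s}{|Q|^{s+1}}\Big)^{k/s}\longrightarrow0$$
at the points of $\mathcal Z(Q)$. So $g|_X$ is $\mathcal R^k$-flat. ∎

## 3 Smoothness at a scale

### 3.1 Smooth sets and their charts

Let $\rho$ be a scale. For $W\subset\Omega_\rho$ put
$$\rho_W=\min(\rho,\operatorname{dist}(\cdot,W)),\qquad\Delta_W=\rho_W/\rho .$$
Let $I_D(W)$ be the space of polynomials of degree at most $D$ vanishing on $W$.

**Definition 3.1.** Let $W$ be a constructible set which is a closed submanifold of $\Omega_\rho$, of pure dimension $e$ and codimension $m$. We call $W$ *$\rho$-smooth* if the following hold for some $D$.

- **(S1)** For $x\in W$ there are $P_1,\dots,P_m\in I_D(W)$ such that $\|P_i\|_x\lesssim1$ and the vectors $\rho(x)\nabla P_i(x)$ are orthonormal.
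- **(S2)** For $x\in\Omega_\rho$ there is $P\in I_D(W)$ such that $\|P\|_x\lesssim1$ and $|P(x)|\geq\Delta_W(x)$.

The empty set is allowed, with $\Delta_W=1$.

**Observation 3.2.** *A variety $X$ is $1$-smooth. If $W$ is $\rho$-smooth and $\sigma\lesssim\rho$ is a scale, then $W\cap\Omega_\sigma$ is $\sigma$-smooth.*

*Proof.* For $X$, use linear combinations of generators of its ideal. The required bounds hold near each point of $\mathbb R^n$ by non-singularity, and hence on compact sets.

For the second claim, multiply the polynomials in (S1) by $\rho(x)/\sigma(x)$ and use (2.2). For $x\in\Omega_\sigma\setminus W$, the polynomial in (S2) satisfies
$$|P(x)|/\|P\|_{x,\sigma(x)}\gtrsim\min\big(1,\operatorname{dist}(x,W)/\sigma(x)\big),$$
again by (2.2). Points of $W\setminus\Omega_\sigma$ are at distance $\gtrsim\sigma(x)$ from $x$, so we may replace $W$ by $W\cap\Omega_\sigma$ on the right. ∎

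Let $W$ be $\rho$-smooth and $x\in W$. Translate $x$ to the origin, divide by $\rho(x)$ and rotate. We obtain coordinates $(u,w)\in\mathbb R^e\times\mathbb R^m$ in which
$$P_i=w_i+(\text{terms of degree at least two}),\tag{3.1}$$
with bounded coefficients. By the implicit function theorem, the common zeros of the $P_i$ in a small box of fixed size form the graph of an analytic map with bounded derivatives of every order. The part of $W$ in the box is non-empty, open and closed in this connected graph, so it is the whole graph. We denote the resulting chart by
$$\gamma_x:\{u\in\mathbb R^e:|u|<c\}\to W .$$
It satisfies $\gamma_x(0)=x$, and $d\gamma_x(0)$ is $\rho(x)$ times an isometry.

### 3.2 The division lemma

**Definition 3.3.** Suppose that for each $x\in W$ we are given a number $a(x)\ge0$ and a function $\psi$ on $W$, which may depend on $x$. We say that $\psi$ *has size $a(x)$ at $x$* if there are polynomials $P,Q$, depending on $x$ but of bounded degree, such that
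$$P=Q\psi\ \text{ on all of }W,\qquad Q(x)=1,\qquad\|Q\|_x\lesssim1,\qquad\|P\|_x\lesssim a(x).$$

Sizes are upper bounds, and they add and multiply. If $\psi$ has no zeros and has size $|\psi(x)|$ at $x$, then $1/\psi$ has size $1/|\psi(x)|$.

If $\psi$ has size $a(x)$, then each derivative of $\psi\circ\gamma_x$ is $O(a(x))$ on a ball of fixed radius. The next lemma is a converse.

**Lemma 3.4.** *Let $W$ be $\rho$-smooth and $\varphi\in\mathcal O_\rho$. There is an integer $d$ such that, uniformly in $\lambda\in\mathbb R$, the function $\psi=(\varphi-\lambda)|_W$ has size*
$$a(x)=\max_{|\alpha|\le d}|\partial^\alpha(\psi\circ\gamma_x)(0)|$$
*at $x$. Moreover, $a(x)\lesssim\sup_{|u|\le c}|\psi\circ\gamma_x|$.*

*Proof.* We first derive a universal identity. Consider polynomials $P_i$ of the form (3.1) and a polynomial $p$, all of given degrees and with indeterminate coefficients. Let $A$ be the polynomial ring over $\mathbb R$ in these coefficients, and put $B=A[u,w]/(P_1,\dots,P_m)$.

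By the formal implicit function theorem, the $(u,w)$-adic completion of $B$ is $A[[u]]$. Let $\sum c_\alpha u^\alpha$ be the image of $p$. The ideal $\mathfrak a\subset A$ generated by all the $c_\alpha$ is generated by those with $|\alpha|\le d$, for some $d$.

The class of $p$ in $B/\mathfrak aB$ maps to zero in the completion $(A/\mathfrak a)[[u]]$. By Krull's intersection theorem it is annihilated by an element of $1+(u,w)$. Hence there is an identity in $A[u,w]$:
$$Ep=\sum_{|\alpha|\le d}c_\alpha G_\alpha+\sum_iH_iP_i,\qquad E(0,0)=1.$$

Now substitute the polynomials from (S1) at $x$ and a real polynomial $p$ with $\|p\|_x=1$. Then $E$ and the $G_\alpha$ have bounded coefficients, and the $c_\alpha$ become the Taylor coefficients of $p\circ\gamma_x$. Rescaling $p$, we obtain for every $p$ of the given degree polynomials $E,G$ of bounded degree with
$$Ep=G\text{ on }W,\qquad E(x)=1,\qquad\|E\|_x\lesssim1,\qquad\|G\|_x\lesssim\max_{|\alpha|\le d}|\partial^\alpha(p\circ\gamma_x)(0)|.$$
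Write $\varphi=p_0/U$ with $U$ a unit, and take $p=p_0-\lambda U$. By the Leibniz rule, $\|G\|_x\lesssim|U(x)|a(x)$. So $P=G/U(x)$ and $Q=EU/U(x)$ satisfy Definition 3.3.

For the last assertion, consider $\psi\circ\gamma_x$ on $|u|\le r$ for small $r$. Its Taylor polynomial of degree $d$ has supremum $\gtrsim a(x)r^d$. By the first assertion, the remainder is $\lesssim a(x)r^{d+1}$. Both constants are independent of $r$, so it suffices to fix $r$ small enough. ∎

### 3.3 Hypersurfaces

We write $\nabla_W$ for the gradient along $W$.

**Lemma 3.5.** *Let $W$ be $\rho$-smooth and $h\in\mathcal O_\rho$. Suppose that $a=\rho|\nabla_Wh|$ is positive on $W$, and that $h-h(x)$ has size $a(x)$ at each $x\in W$. Then the hypersurface $W'=W\cap\{h=0\}$ of $W$ is $\rho$-smooth, and $\Delta_{W'}\lesssim|h|/a$ on $W$.*

*Proof.* Clearly $W'$ is a constructible closed submanifold of $\Omega_\rho$. Fix $x\in W$ and put $t=h(x)/a(x)$.

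The function $h\circ\gamma_x/a(x)$ has value $t$ and gradient of length one at the origin, and its second derivatives are bounded. If $|t|\le c$, it therefore has a zero within distance $2|t|$ of the origin. In all cases we obtain
$$\Delta_{W'}(x)\lesssim\min(1,|t|).$$

Take $P,Q$ as in Definition 3.3 for $h-h(x)$, and set $R=(P+h(x)Q)/a(x)$. On $W$ we have $R=Qh/a(x)$. Thus $R$ vanishes on $W'$, $R(x)=t$ and $\|R\|_x\lesssim1+|t|$. A bounded multiple of $R/(1+|t|)$ gives (S2) at $x$.

If $x\in W'$, then $\rho(x)\nabla_WR(x)$ is a unit vector. Subtracting from $R$ a bounded linear combination of $P_1,\dots,P_m$ makes its gradient at $x$ tangent to $W$. This gives (S1).

It remains to check (S2) at $x\notin W$. If $\Delta_W(x)\ge c\Delta_{W'}(x)$, use (S2) for $W$. Otherwise there is $x'\in W$ with $|x-x'|<c\Delta_{W'}(x)\rho(x)$. The polynomial $P$ already found for $x'$ satisfies
$$|P(x')|\geq\Delta_{W'}(x')\gtrsim\Delta_{W'}(x),\qquad|P(x)-P(x')|\lesssim c\Delta_{W'}(x),$$
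with constants independent of the small number $c$. So a bounded multiple of $P$ works at $x$. ∎

## 4 Extending at a scale

*In this section $\rho$ is a scale and $W$ is $\rho$-smooth.*

Definition 3.3 supplies a different fraction at every point. We now make a choice that depends rationally on the point.

**Proposition 4.1.** *Let $t\ge0$ be rational, and let $\varphi:W\to\mathbb R$ be a function of size $\rho(x)^t$ at each $x\in W$. Then $\varphi$ is the restriction of some $\Phi\in\mathcal O_\rho$ with $|\Phi|\lesssim\rho^t$.*

*Proof.* For $D$ large, consider the finite-dimensional real vector space
$$L=\{(P,Q):\ \deg P,\deg Q\le D,\ \ P=Q\varphi\text{ on }W\}.$$
For every $x\in\Omega_\rho$ there is $v=(P,Q)\in L$ with
$$Q(x)=1,\qquad\|Q\|_x\lesssim1,\qquad\|P\|_x\lesssim\rho(x)^t.\tag{4.1}$$
Indeed, if $\Delta_W(x)\le c$, normalise the pair given at a nearest point of $W$. Otherwise normalise $(0,Q)$, with $Q$ taken from (S2).

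Give $L$ the Euclidean norm $|(P,Q)|^2=\|P\|_x^2+\|Q\|_x^2$, which depends on $x$. Define a self-adjoint operator $A\geq0$ and a vector $\xi$ by
$$\langle Av,v\rangle=\|P\|_x^2,\qquad\langle v,\xi\rangle=Q(x)\qquad\text{for }v=(P,Q)\in L.$$
Note that $|\xi|\le1$. Write $t=t_1/t_2$ with integers $t_1\ge0$, $t_2\ge1$, and put
$$M=(1+\rho^{-2t_1}A^{t_2})^{-1},\qquad(P_x,Q_x)=M\xi,\qquad\Phi(x)=\frac{P_x(x)}{Q_x(x)}.$$

**Claim 1.** *$|P_x(x)|\le\rho(x)^t$ and $Q_x(x)\asymp1$.*

By the spectral theorem,
$$\|P_x\|_x^2=\langle AM\xi,M\xi\rangle\le\sup_{\lambda\ge0}\frac{\lambda}{\big(1+(\lambda/\rho^{2t})^{t_2}\big)^2}\le\rho^{2t}.$$
Also $Q_x(x)=\langle M\xi,\xi\rangle\le1$.

For the lower bound take $v$ as in (4.1), so that $|v|\lesssim1$. Let $\Pi$ be the spectral projection of $A$ for the eigenvalues at most $C\rho^{2t}$. For $C$ large,
$$|v-\Pi v|^2\le\frac{\langle Av,v\rangle}{C\rho^{2t}}\le\frac14 .$$
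Since $\langle v,\xi\rangle=1$, we get $\langle v,\Pi\xi\rangle\ge1/2$, and hence $|\Pi\xi|\gtrsim1$. Therefore $\langle M\xi,\xi\rangle\ge|\Pi\xi|^2/(1+C^{t_2})\gtrsim1$.

**Claim 2.** *The functions $x\mapsto P_x(x)$ and $x\mapsto Q_x(x)$ belong to $\mathcal O_\rho$.*

Fix a basis of $L$. Let $G$ and $H$ be the matrices of the forms $\|P\|_x^2+\|Q\|_x^2$ and $\|P\|_x^2$. Their entries are polynomials in $x$ and $\rho^2$, so they lie in $\mathcal O_\rho$. By (2.1), each form changes by at most a bounded factor on $B(x,c\rho(x))$. Thus $\det G$ is slow. By Lemma 2.2, the entries of $A=G^{-1}H$ and of $\xi$ lie in $\mathcal O_\rho$, and so does $\rho^{-2}$.

By the min–max principle, the ordered eigenvalues $\lambda_j$ of $A$ also change by at most a bounded factor on these balls. Hence
$$\det(1+\rho^{-2t_1}A^{t_2})=\prod_j\big(1+(\lambda_j/\rho^{2t})^{t_2}\big)$$
is slow. So the entries of $M$ lie in $\mathcal O_\rho$, which proves the claim.

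The two claims and Lemma 2.2 give $\Phi\in\mathcal O_\rho$ and $|\Phi|\lesssim\rho^t$. Finally, $\Phi=\varphi$ on $W$ because $(P_x,Q_x)\in L$. ∎

The same method gives rational substitutes for the squared distance to $W$ and for the normal displacement from $W$.

**Proposition 4.2.** *There are $\vartheta\in\mathcal O_\rho$ and $\nu\in\mathcal O_\rho^{\,n}$ such that:*

1. *$\vartheta\asymp\Delta_W^2$;*
2. *if $\psi\in\mathcal O_\rho$ is bounded and non-negative, and $\psi\gtrsim1$ on $W$, then $\psi+\vartheta\asymp1$;*
3. *$|\nu|\lesssim\rho$, $\nu=0$ on $W$, and for $x\in W$ the map $d\nu_x$ is the orthogonal projection onto the normal space of $W$.*

*Proof.* If $W$ is empty, take $\vartheta=1$ and $\nu=0$. Otherwise fix a basis $(R_i)$ of $I_D(W)$. Let $(G^{ij})$ be the inverse of its Gram matrix for $\|\cdot\|_x$. As in Claim 2, $G^{ij}\in\mathcal O_\rho$. Put
$$\vartheta=\sum G^{ij}R_iR_j,\qquad b=\rho^2\sum G^{ij}R_i\nabla R_j,\qquad N=\rho^2\sum G^{ij}\nabla R_i\,(\nabla R_j)^T.$$
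Their values at $x$ do not depend on the basis. Computing them in an orthonormal one, we see that $|b|\lesssim\rho$ and
$$\vartheta(x)=\max P(x)^2,\qquad v^TN(x)v=\max\big(\rho(x)\,\partial_vP(x)\big)^2,$$
where $P$ ranges over the elements of $I_D(W)$ with $\|P\|_x\le1$.

Now (1) follows from (S2) and the mean value theorem. In (2), Lemma 2.2 gives $\psi\gtrsim1$ where $\Delta_W\le c$, while $\vartheta\gtrsim1$ elsewhere.

The matrix $N$ is bounded and positive semi-definite. On $W$ we have $b=0$ and $db=N$. There $N$ vanishes on the tangent space, and by (S1) its $m$ eigenvalues on the normal space are $\asymp1$.

Let $e_j$ be the $j$-th elementary symmetric function of the eigenvalues of $N$, with $e_0=1$. By (2), $e_m+\vartheta\asymp1$. Set
$$\nu=\frac1{e_m+\vartheta}\sum_{j=1}^m(-1)^{j-1}e_{m-j}N^{j-1}b .$$
On $W$, every non-zero eigenvalue $\lambda$ of $N$ satisfies $\sum_{j=1}^m(-1)^{j-1}e_{m-j}\lambda^j=e_m$. This proves (3). ∎

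## 5 Flat decomposition in arbitrary dimension

### 5.1 Decomposition into atoms

Call a function on a constructible set *piecewise regular* if the set is a finite union of constructible pieces, on each of which the function is a quotient of polynomials with non-vanishing denominator.

**Lemma 5.1.** *Let $\varphi_1,\dots,\varphi_r$ be piecewise regular on a non-empty constructible set $W$. There is a polynomial $q$ such that $\dim(W\cap\mathcal Z(q))<\dim W$ and every $q\varphi_i$ is the restriction of a polynomial to $W$.*

*Proof.* Taking products, we may consider a single $\varphi$. Let $Y_j$ be the irreducible components of maximal dimension of the Zariski closure of $W$. Each $Y_j$ has a non-empty Zariski open subset on which $\varphi=p_j/q_j$. Choose a polynomial $b_j$ that vanishes on the other components but not identically on $Y_j$. Then $\sum b_jp_j=\varphi\sum b_jq_j$ on $W$ outside an algebraic set $T$ of smaller dimension. Multiply both sums by a polynomial with zero set $T$. ∎

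**Theorem 5.2.** *Let $\rho$ be a scale, $W$ a $\rho$-smooth set and $F\in E_\rho$. Suppose that the derivatives of $F$ of order at most $k$ are piecewise regular on $W$. Then there is a finite sum $g$ of atoms, with scales $\tau$ satisfying $\rho_W\lesssim\tau\lesssim\rho$, such that $F$ and $g$ have the same $k$-jet at every point of $W$.*

The lower bound on the scales is essential for the induction. It ensures that atoms subtracted along a hypersurface bring no new denominators into the next step.

*Proof.* We use induction on $e=\dim W$, the empty set being trivial. By Lemma 5.1 there is a polynomial $q$ with $\dim(W\cap\mathcal Z(q))<e$ such that:

> $(*)$ For $|\alpha|\le k$, the function $\partial^\alpha F$ is piecewise regular on $W$, and $q\,\partial^\alpha F$ agrees on $W$ with an element of $\mathcal O_\rho$.

*Derivatives of $q$.* With $\nu$ from Proposition 4.2, let $V_i=\partial_i-\sum_j(\partial_i\nu_j)\partial_j$. On $W$ this is the orthogonal projection of $\partial_i$ to the tangent space. For a word $I=(i_1,\dots,i_j)$ of length $|I|=j$, put
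$$V_I=V_{i_1}\cdots V_{i_j},\qquad q_I=V_Iq\in\mathcal O_\rho,\qquad q_\varnothing=q.$$
In the chart $\gamma_x$, the fields $\rho(x)V_i$ and the coordinate fields are linear combinations of each other, with coefficients whose derivatives of every order are bounded. Hence for smooth $\psi$ on $W$ and every $j$,
$$\max_{|I|\le j}\rho(x)^{|I|}|V_I\psi(x)|\asymp\max_{|\alpha|\le j}|\partial^\alpha(\psi\circ\gamma_x)(0)|.\tag{5.1}$$
The same holds at every smaller scale.

We say that a non-empty finite set $\Lambda$ of words *dominates at the scale $\rho$* if it contains every word shorter than its longest element, and for every word $J$ we have, on $W$,
$$\rho^{|J|}|q_J|\lesssim\mu,\qquad\text{where }\ \mu^2=\sum_{I\in\Lambda}\rho^{2|I|}q_I^2 .$$
By Lemma 3.4 and (5.1), the set of all words of length at most $d$ dominates for some $d$. If $e=0$, we take $\Lambda=\{\varnothing\}$.

For a dominating set, $\mu>0$ on $W$. Otherwise some analytic function $q\circ\gamma_x$ would have zero Taylor series, contrary to the choice of $q$. Applying (5.1) and Lemma 3.4 to $q_J$, we also get:
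$$q_J\text{ has size }\mu(x)\rho(x)^{-|J|}\text{ at }x.\tag{5.2}$$

*Passing to a smaller scale.* Let $\sigma$ be a scale with $\rho_W\lesssim\sigma\lesssim\rho$. We need two remarks.

First, $\Lambda$ still dominates at the scale $\sigma$ on $W\cap\Omega_\sigma$. This is because every word outside $\Lambda$ is at least as long as every word in $\Lambda$.

Second, if $F'\in E_\sigma$, then a solution $g$ for $(\sigma,W\cap\Omega_\sigma,F')$ is also a solution for $(\rho,W,F')$. Indeed, its scales are $\gtrsim\min(\sigma,\operatorname{dist}(\cdot,W))\gtrsim\rho_W$, and both $F'$ and $g$ have zero $k$-jet outside $\Omega_\sigma$.

We now run a second induction, on the number of elements of $\Lambda$. The functions $q_I$ stay fixed. The scale is allowed to decrease, with $W$ restricted accordingly, and $F$ is any element of $E_\rho$ satisfying $(*)$.

**Step 1: $\Lambda=\{\varnothing\}$.** Here $\mu=|q|$. So $q$ has no zeros on $W$, and $1/q$ has size $1/|q(x)|$ at $x$.

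Suppose that $0\le j\le k$ and that the derivatives of $F$ of order less than $j$ vanish on $W$. Let $|\alpha|=j$. By (5.2) and Lemma 2.5, on a small ball in the chart $\gamma_x$ we have
$$|q\,\partial^\alpha F|\lesssim|q(x)|\rho(x)^{s-j}.$$
By $(*)$ and Lemma 3.4, the function $q\,\partial^\alpha F$ has this size at $x$. Therefore $\partial^\alpha F|_W$ has size $\rho(x)^{s-j}$. Proposition 4.1 extends it to $\Phi_\alpha\in\mathcal O_\rho$ with $|\Phi_\alpha|\lesssim\rho^{s-j}$. Then
$$g_j=\sum_{|\alpha|=j}\frac{\Phi_\alpha\,\nu^\alpha}{\alpha!}$$
is a $\rho$-atom.

Let $T$ be the Taylor polynomial of degree $j$ of $F$ at $x\in W$, written in the displacement from $x$. It is homogeneous, and the corresponding polynomial for $g_j$ is $T\circ d\nu_x$. Since the lower derivatives of $F$ vanish along $W$, the polynomial $T$ is constant in tangent directions. Thus $T\circ d\nu_x=T$.

So $F-g_j$ has zero $j$-jet on $W$. It still lies in $E_\rho$ and satisfies $(*)$. Carrying this out for $j=0,\dots,k$ completes the step.

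**Step 2: a partition of unity.** Suppose now that the longest words of $\Lambda$ have length $j\ge1$. For $I\in\Lambda$ define on $W$
$$\theta_I=\rho^{2|I|}q_I^2/\mu^2,\qquad\text{so that }\theta_I\geq0\text{ and }\sum_{I\in\Lambda}\theta_I=1 .$$
By Lemma 3.4, $\rho^2$ has size $\rho(x)^2$. Together with (5.2), this shows that each $\theta_I$ has size $1$. Proposition 4.1 extends it to a bounded $\Theta_I\in\mathcal O_\rho$. With $\vartheta$ from Proposition 4.2, put
$$\eta_I=\Theta_I^2+\vartheta,\qquad\rho_I=\rho\sqrt{\eta_I},\qquad F_I=\frac{\eta_I^{k+1}}{\sum_{J\in\Lambda}\eta_J^{k+1}}\,F .$$
The denominator is $\asymp1$ by Proposition 4.2(2). We have $F=\sum F_I$, and we discard the indices for which $\eta_I$ is identically zero.

By Lemma 2.3, $\rho_I$ is a scale. It satisfies $\rho_W\lesssim\rho_I\lesssim\rho$, and $\rho_I=\rho\theta_I$ on $W$. By Lemma 2.5, $F_I\in E_\rho$. Since $k+1\ge s/2$, we even have $F_I\in E_{\rho_I}$. The Leibniz rule shows that $F_I$ satisfies $(*)$. It suffices to treat each $F_I$ separately.

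**Case 1: $|I|<j$.** For every $J\in\Lambda$ of length $j$ we have, on $W$,
$$\rho_I^{\,j}|q_J|\le\theta_I^{\,j}\mu\le\theta_I^{|I|+1/2}\mu=\rho_I^{|I|}|q_I| .$$
At the scale $\rho_I$ we may therefore delete all words of length $j$ from $\Lambda$. The second inductive hypothesis applies to $F_I$.

**Case 2: $|I|=j$.** Write $q_I=V_ih$, where $h=q_K$ and $K\in\Lambda$ has length $j-1$. Put $\tau=\rho_I$. On the $\tau$-smooth set $W_I=W\cap\Omega_\tau$ we have
$$a:=\tau|\nabla_Wh|\ge\tau|q_I|=\theta_I^{3/2}\mu\rho^{1-j}>0.\tag{5.3}$$
For $|J|=1$ clearly $\tau|V_Jh|\le a$. For $|J|\ge2$, domination gives
$$\tau^{|J|}|V_Jh|\lesssim\theta_I^{|J|}\mu\rho^{1-j}\le a .$$
By (5.1) and Lemma 3.4, both used at the scale $\tau$, the function $h-h(x)$ has size $a(x)$ at $x\in W_I$. Lemma 3.5 shows that $W'=W_I\cap\{h=0\}$ is $\tau$-smooth. It is empty or of dimension $e-1$.

By Proposition 4.2 and Lemma 2.3 there is a scale
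$$\sigma\asymp\tau_{W'}=\min(\tau,\operatorname{dist}(\cdot,W')).$$
Since $W'\subset W$, we have $\rho_W\lesssim\sigma\lesssim\rho$.

Apply the first inductive hypothesis to $(\tau,W',F_I)$. It gives a sum $g_I$ of atoms whose scales lie between $\sigma$ and $\tau$, up to constants. These scales are allowed for $(\rho,W)$. Moreover, $g_I\in E_\tau$ and $g_I\in\mathcal O_\sigma$.

The remainder $F'=F_I-g_I$ lies in $E_\tau$ and has zero $k$-jet on $W'$. By Taylor's formula, $F'\in E_\sigma$. Because $g_I\in\mathcal O_\sigma$, the remainder satisfies $(*)$ at the scale $\sigma$ *with the same polynomial $q$*.

Finally, Lemma 3.5 and (5.3) give, on $W\cap\Omega_\sigma$,
$$\sigma|q_I|\lesssim\frac{|h|}{a}\,\tau|q_I|\le|h|,\qquad\text{that is,}\qquad\sigma^{j}|q_I|\lesssim\sigma^{j-1}|q_K| .$$
So $\Lambda\setminus\{I\}$ dominates at the scale $\sigma$. The second inductive hypothesis gives a solution for $F'$, and adding $g_I$ gives one for $F_I$. This completes both inductions. ∎

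### 5.2 Proof of Theorem H

We use the following result of Kollár and Nowak [KN]: a continuous rational function on a non-singular variety restricts to a rational function on every irreducible algebraic subset. By Noetherian induction, such a function is piecewise regular.

**Step 1: decomposing $f$.** Let $\pi$ be the nearest point retraction of a tubular neighbourhood of $X$. Using a smooth cutoff, choose $F\in\mathcal H^s(\mathbb R^n)$ equal to $f\circ\pi$ near $X$.

On a non-empty Zariski open subset, $X$ is given by polynomials $h_i$ with independent gradients. Near this subset, $y=\pi(z)$ is determined by the equations
$$h_i(y)=0,\qquad y+\sum\lambda_i\nabla h_i(y)=z .$$
Their Jacobian with respect to $(y,\lambda)$ is invertible when $\lambda=0$. Implicit differentiation shows that all derivatives of $\pi$, restricted to $X$, are rational.

Hence for $|\alpha|\le k$ the functions $\partial^\alpha F|_X$ are continuous and rational, so they are piecewise regular. Theorem 5.2, with $\rho=1$ and $W=X$, gives atoms $g_i$ with $f=\sum g_i$ on $X$. By Lemma 2.5(3), only condition 3 of the theorem remains to be arranged.

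**Step 2: removing the extra poles.** Consider the ideal of polynomials $b$ on $\mathbb R^n$ such that $bf$ is a polynomial function on $X$. Let $q$ be the sum of the squares of finitely many generators. Then $\mathcal Z(q)=\operatorname{indet}(f)$, and $f=p/q$ for a polynomial $p$. The function $q$ is a scale, and by (2.2) it is a $q$-unit.

Let $g=P/U$ be one of the atoms, with scale $\tau$ and $\tau$-unit $U$. Consider the polynomials
$$S(x)=\|U\|_{x,q(x)}^2,\qquad R=S-U^2,$$
and put
$$\tilde g=g\,\big(1-(R/S)^{k+1}\big).$$
Since $U^2$ divides $S^{k+1}-R^{k+1}$, the function $\tilde g$ has denominator $S^{k+1}$. Also $\mathcal Z(S)\subset\mathcal Z(q)$.

Let $\tilde\tau$ be the gauge $\max(\tau,q)$. Because $U$ is a $\tau$-unit, $S(x)\asymp\|U\|^2_{x,\tilde\tau(x)}$ on $\Omega_{\tilde\tau}$. The right-hand side is slow by (2.1), so $S$ is a $\tilde\tau$-unit. Since $|\tilde g|\le|g|$ on the dense set $\Omega_\tau$, the function $\tilde g$ is a $\tilde\tau$-atom. In particular $\tilde g\in\mathcal O_q$.

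On $\Omega_\tau$ we have $R/S\lesssim\min(1,q/\tau)^2$, and therefore
$$|g-\tilde g|\lesssim\tau^s\min(1,q/\tau)^{2k+2}\le q^s .$$
By continuity, $|g-\tilde g|\lesssim q^s$ everywhere.

Thus $f_0=f-\sum\tilde g_i|_X$ satisfies $|f_0|\lesssim q^s$. On the $q$-smooth set $X\cap\Omega_q$ it is the restriction of $p/q-\sum\tilde g_i\in\mathcal O_q$. By Lemma 3.4 it has size $q(x)^s$ there. Proposition 4.1 extends it to a $q$-atom $g_0$, whose denominator vanishes only on $\mathcal Z(q)$. Both $f_0$ and $g_0$ are zero on $\mathcal Z(q)$, so
$$f=g_0+\sum\tilde g_i\quad\text{on }X.$$
Every summand is an atom whose denominator has no zeros outside $\operatorname{indet}(f)$. Lemma 2.5(3) finishes the proof. ∎

## 6 Proof of Theorem B

Since $p^lf^m=q^lf^{l+m}$, it is enough to consider $q^lf^m$. Put $N=kl+k+2l$. The question is local at a point $a\in\operatorname{indet}(f)$.

The local ring at $a$ is factorial, and the reduced denominator of $f$ divides $q$ in it. So we may assume that $p$ and $q$ are coprime there. Then $q$ does not change sign near $a$. Otherwise $\mathcal Z(q)$ would have a component of codimension one through $a$, and $p=qf$ would vanish on it as well.

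We may thus work in analytic coordinates near $a$, with $q\ge0$. For a point $x$, let $T_x$ be the Taylor polynomial of degree $k$ of $f$ at $x$, and put
$$r_x=p-qT_x=q(f-T_x).$$
Both $T_x$ and $r_x$ are smooth functions, and they depend continuously on $x$ in the $\mathcal C^\infty$ topology. On $\{q>0\}$ we have
$$q^lf^m=\sum_{j=0}^m\binom mjT_x^{m-j}\,q^{l-j}\,r_x^{\,j}.\tag{6.1}$$
Let $S_x$ be the sum of the terms with $j\le l$. It involves no division, so $x\mapsto(\partial^\alpha S_x)(x)$ is continuous for every $\alpha$.

We estimate the other terms at the point $x$ as $\delta=\sqrt{q(x)}>0$ tends to zero. Glaeser's inequality $|\nabla q|\lesssim\sqrt q$ gives $|\partial^\alpha q(x)|\lesssim\delta^{2-|\alpha|}$ for all $\alpha$. Hence
$$|\partial^\alpha(q^{l-j})(x)|\lesssim\delta^{2(l-j)-|\alpha|}.$$

On $B(x,\delta)$ we have $q\lesssim\delta^2$ and $f-T_x=o(\delta^k)$, so $r_x=o(\delta^{k+2})$. The derivatives of $r_x$ are bounded uniformly in $x$. Its Taylor polynomial of degree $k+2$ is therefore also $o(\delta^{k+2})$ on this ball. By (2.1),
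$$\partial^\alpha r_x(x)=o(\delta^{k+2-|\alpha|})$$
for $|\alpha|\le k+2$. For larger $|\alpha|$ the same estimate follows from boundedness.

Now let $j\ge l+1$ and $|\alpha|\le N$. By the Leibniz rule, the derivative $\partial^\alpha$ of the $j$-th term of (6.1), evaluated at $x$, is $o(\delta^{2l+jk-|\alpha|})$. This is $o(1)$, because $2l+jk\ge N$. Consequently
$$\partial^\alpha(q^lf^m)(x)-(\partial^\alpha S_x)(x)\longrightarrow0\quad\text{as }x\text{ approaches }\mathcal Z(q).$$

So all derivatives of $q^lf^m$ of order at most $N$ extend continuously across $\mathcal Z(q)$. A segment not contained in this analytic set meets it in finitely many points, so the fundamental theorem of calculus holds along it for these derivatives. By continuity it holds along every segment. Hence $q^lf^m$ is of class $\mathcal C^N$. ∎

## 7 Discussion

The summands in Theorem H are atoms, and the $m$-th power of an atom of exponent $s$ is an atom of exponent $ms$. This gives a consequence that does not mention denominators.

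**Corollary 7.1.** *For rational $s>0$, every rational function of class $\mathcal H^s$ on a variety is a finite sum of rational functions $g_i$ such that $g_i^m\in\mathcal H^{ms}$ for all $m\ge1$.*

The obstacle in [B1, Example 8.1] concerns multiplication by functions that become regular after blowing up. In dimension three, inequalities along the exceptional divisors do not control such products. We multiply elements of $E_\rho$ only by bounded elements of $\mathcal O_\rho$. Both conditions are imposed at every point, so Lemma 2.5 holds in any dimension.

In one respect the two-dimensional result says more than ours. Its summands are regular and relatively $\mathcal R^k$-flat on the successive stages of a resolution of $f$, in the terminology of [B1, Section 5]. We do not prove an analogue of this.

**Question.** Can each summand in Theorem A be chosen regular and relatively $\mathcal R^k$-flat on some admissible multiblowup of $X$?

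## References

- **[B1]** J. Banecki, *Extensions of $k$-regulous functions from two-dimensional varieties*, Math. Ann.; arXiv:2303.02481. Numbering refers to the arXiv version.
- **[B2]** J. Banecki, *Extension of $k$-regulous functions from varieties of arbitrary dimension*, arXiv:2412.14412.
- **[BCR]** J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- **[FP]** C. Fefferman, D. H. Phong, *On positivity of pseudo-differential operators*, Proc. Nat. Acad. Sci. USA 75 (1978), 4673–4674.
- **[FHMM]** G. Fichou, J. Huisman, F. Mangolte, J.-P. Monnier, *Fonctions régulues*, J. Reine Angew. Math. 718 (2016), 103–151.
- **[FMQ]** G. Fichou, J.-P. Monnier, R. Quarez, *Continuous functions in the plane regular after one blowing-up*, arXiv:1409.8223.
- **[KN]** J. Kollár, K. Nowak, *Continuous rational functions on real and $p$-adic varieties*, Math. Z. 279 (2015), 85–97.
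- **[KP]** K. Kurdyka, W. Pawłucki, *Subanalytic version of Whitney's extension theorem*, Studia Math. 124 (1997), 269–280.
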